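\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\Ho}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Signed graphs of large minimum degree]{Smallest eigenvalues of signed graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{05C50, 05C22, 15A18}

\begin{abstract}
In this paper, we determine all limits of the smallest eigenvalues of signed
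graphs whose minimum degree tends to infinity. We show that a theorem of
Hoffman type holds at every value above $-3.0198\ldots$, and at no other.
The required minimum degree is inversely proportional to the distance from the
next limit below, and this order is best possible for all the gaps down to the
one below $-3$. That gap is shown to end at $-3.00659\ldots$. For the gap
$(-2,-1)$, we find the exact degree bound on $(-2,2-\sqrt{14}]$.
The proof is based on a quantitative converse of Hoffman's limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with smallest eigenvalue $\lm(G)$ and minimum
degree $\delta(G)\geq1$. Then $\lm(G)=-1$ if $G$ is complete, and
$\lm(G)\geq-2$ if $G$ is a line graph. Cameron, Goethals, Seidel, and Shult
\cite{CGSS} described all graphs with $\lm\geq-2$ by means of root systems.
Hoffman \cite{H77} discovered that the values $-1$ and $-2$ are followed by
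gaps: when $\delta(G)$ is large, $\lm(G)$ can lie in $(-2,-1)$ or in
$(-1-\sqrt2,-2)$ only very near the left end. Woo and Neumaier \cite{WN}
found a third gap $(\alpha,-1-\sqrt2)$, where $\alpha\approx-2.4812$ is the
smallest zero of $x^3+2x^2-2x-2$, and Koolen, Yang and Yang \cite{KYY} treated
graphs with $\lm\geq-3$.

Gavrilyuk, Munemasa, Sano and Taniguchi carried the first gap over to signed
graphs.

\begin{theorem}[{\cite[Theorem~1.2]{GMST}}]\label{thm:GMST}
For each $\lambda\in(-2,-1]$ there is an integer $f(\lambda)$ such that every
connected signed graph $S$ with $\lm(S)\geq\lambda$ and
$\delta(S)\geq f(\lambda)$ is switching equivalent to a complete graph.
\end{theorem}

Cao, Koolen, Liu and Yang recently obtained two more gaps for signed graphs.
They established the gap $(-1-\sqrt2,-2)$ in \cite{CKLY1}. In \cite{CKLY2}
they showed that, for some $\ep>0$ which is not evaluated there, a connected
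signed graph with $\lm>-3-\ep$ and large minimum degree has $\lm\geq-3$.
They also described the lattices that arise. Their degree bounds come from
Ramsey's theorem.

In this paper, we treat all the gaps at once, and we show where they stop.
Let $\Theta$ be the set of smallest eigenvalues of fat Hoffman signed graphs
(the definitions are given in Section~\ref{sec:pre}). Let $\omega$ be the real
zero of $x^3-x-1$, and put
\[
\lambda^*=\omega^{1/2}+\omega^{-1/2}\approx2.0198,\qquad\beta=-1-\lambda^*.
\]
We write $\rho$ for the spectral radius, and $E_n$ for the tree obtained from
a path on $n-1$ vertices by attaching a pendant edge to its third vertex.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item\label{m1}
A real number is the limit of $\lm(S_n)$ for some sequence of connected signed
graphs with $\delta(S_n)\to\infty$ if and only if it lies in
$\Theta\cup(-\infty,\beta]$.
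\item\label{m2}
For each $\theta\in\Theta$ with $\theta>\beta$, the maximum
$\theta^-=\max\{\xi\in\Theta\mid\xi<\theta\}$ exists, and the intervals
$(\theta^-,\theta]$ partition $(\beta,-1]$. Moreover, there is an integer
$N_\theta$ such that, for each $\lambda\in(\theta^-,\theta]$, every signed
graph $S$ with
\begin{equation}\label{eq:main}
\lm(S)\geq\lambda\quad\text{and}\quad
\delta(S)\geq\frac{4\cdot10^8N_\theta}{\lambda-\theta^-}
\end{equation}
is the slim subgraph of a fat Hoffman signed graph with smallest eigenvalue at
least $\theta$. In particular, $\lm(S)\geq\theta$.
\item\label{m3}
If $\theta\geq-3$, then every degree bound $f(\lambda)$ which forces
$\lm(S)\geq\theta$ in \ref{m2} satisfies
$\liminf_{\lambda\downarrow\theta^-}(\lambda-\theta^-)f(\lambda)\geq1$.
\item\label{m4}
Some values of $\theta^-$, with admissible values of $N_\theta$, are as follows.
\[
\begin{array}{c|cccc}
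\theta&-1&-2&-1-\sqrt2&-3\\ \hline
\theta^-&-2&-1-\sqrt2&\alpha&-1-\rho(E_{10})\approx-3.00659\\
N_\theta&3&3&4&10
\end{array}
\]
\end{enumerate}
\end{theorem}

The case $\theta=-1$ is Theorem~\ref{thm:GMST}. The case $\theta=-2$ gives the
gap of \cite{CKLY1} with a degree bound of the best possible order, and
$\theta=-1-\sqrt2$ gives the signed form of the gap of Woo and Neumaier.
The case $\theta=-3$ shows that the supremum of the admissible constants $\ep$
in \cite{CKLY2} is $\rho(E_{10})-2$. There are infinitely many further gaps,
on both sides of $-3$. By \ref{m1}, there is no gap to the left of $\beta$.
Parts \ref{m1} and \ref{m2} also hold for unsigned graphs, with the
corresponding set $\Theta$. We have not optimized the constant in
\eqref{eq:main}, and we do not compute $N_\theta$ for general $\theta$.

For the first gap we can say more.

\begin{theorem}\label{thm:exact}
For $\lambda\in(-2,2-\sqrt{14}]$, the least value of $f(\lambda)$ for which
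Theorem~\ref{thm:GMST} holds is
\[
f(\lambda)=\left\lfloor\lambda+\frac{2}{\lambda+2}\right\rfloor+1.
\]
\end{theorem}

The constant $\lambda^*$ enters through the work of Jiang and Polyanskii
\cite{JP} on forbidden subgraphs, which we use in an essential way.
The idea of turning large cliques into fat vertices is due to Hoffman. It was
developed by Kim, Koolen and Yang \cite{KKY}, and for signed graphs in
\cite{CKLY1}. The passage from finitely many forbidden Hoffman graphs to a gap
follows \cite{WN,KYY,CKLY2}. In Section~\ref{sec:conv} we give a version of
this structure theory which avoids Ramsey's theorem and has linear bounds.
In Section~\ref{sec:below} we study smallest eigenvalues just below $-2$.
Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in
Sections~\ref{sec:proof} and~\ref{sec:exact}.

\section{Preliminaries}\label{sec:pre}

A \textbf{signed graph} $S$ is a finite simple graph whose edges carry signs
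$\pm1$. Its \textbf{adjacency matrix} $A(S)$ has these signs in the positions
of the edges, and zeros elsewhere. Degrees and connectivity refer to the
underlying graph. A \textbf{graph} is a signed graph all of whose signs are
$+1$. \textbf{Switching} means conjugating $A(S)$ by a diagonal matrix with
diagonal entries $\pm1$. Subgraphs are induced unless we say otherwise.

The \textbf{support graph} of a symmetric matrix $M$ joins distinct indices
$x,y$ when $M_{xy}\neq0$. We call $M$ \textbf{indecomposable} if this graph is
connected, and the principal submatrices on its components are the
\textbf{blocks} of $M$. The principal submatrix on a set $X$ is denoted by
$M_X$. We use the interlacing inequality $\lm(M_X)\geq\lm(M)$ freely.

\begin{definition}
A \textbf{Hoffman signed graph} $\Ho$ is a signed graph whose vertices are
labeled \textbf{slim} or \textbf{fat}, in such a way that the fat vertices are
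pairwise non-adjacent and each of them has a slim neighbor. Write its
adjacency matrix as
\[
\begin{bmatrix}A_s&C\\C^\top&O\end{bmatrix},
\]
where $A_s$ is the adjacency matrix of the \textbf{slim subgraph}. We put
$B(\Ho)=A_s-CC^\top$ and $\lm(\Ho)=\lm(B(\Ho))$. We call $\Ho$ \textbf{fat} if
every slim vertex has a fat neighbor. A \textbf{special matrix} is a matrix
$B(\Ho)$ with $\Ho$ fat.
\end{definition}

Since $CC^\top\succeq0$, the slim subgraph has smallest eigenvalue at least
$\lm(\Ho)$. A special matrix is an integer matrix with negative diagonal, and
its principal submatrices are special. Conversely, every symmetric integer
matrix $B$ with negative diagonal and off-diagonal entries in $\{0,\pm1\}$ is
special: give each index $x$ its own $-B_{xx}$ fat neighbors. Hence
$\Theta$ contains $-1,-2,-3$, and it contains $\lm(S)-1$ for every signed
graph $S$.

Let $G(\Ho,t)$ be the signed graph obtained from $\Ho$ by blowing up each fat
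vertex to a complete graph on $t$ vertices with positive edges. If $\Ho$ is
fat, then $\delta(G(\Ho,t))\geq t$. Hoffman's limit theorem
\cite[Theorem~4.2]{GMST} says that the non-increasing sequence
$\lm(G(\Ho,t))$ converges to $\lm(\Ho)$. More precisely, for $a>1$, taking the
Schur complement of the diagonal blocks $J+(a-1)I$ gives
\begin{equation}\label{eq:schur}
\lm(G(\Ho,t))\geq-a\iff B(\Ho)+aI+\frac{a-1}{t+a-1}\,CC^\top\succeq0.
\end{equation}

We need the following known results.

\begin{theorem}[{\cite[Theorem~1.5, Corollary~1.4, Proposition~2.1]{JP}}]
\label{thm:JP}\leavevmode
\begin{enumerate}
\item\label{jp1}
For each $a<\lambda^*$ there is an integer $n(a)$ such that every signed graph
with $\lm<-a$ has a subgraph on at most $n(a)$ vertices with $\lm<-a$.
\item\label{jp2}
Every number in $(-\infty,-\lambda^*]$ is a limit of smallest eigenvalues of
graphs. The sequence $\lm(E_n)$ decreases strictly to $-\lambda^*$.
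\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.2]{KYY}}]\label{thm:KYY}
Let $M$ be a symmetric integer matrix with diagonal entries in $\{0,-1\}$.
If $\lm(M)<-2$, then $\lm(M_X)<-2$ for some $X$ with $|X|\leq10$.
\end{theorem}

\begin{theorem}[{\cite{CDG,H72}; see also \cite{MS}}]\label{thm:rad}
There are finitely many minimal graphs with spectral radius greater than $2$,
and the least of their spectral radii is $\rho(E_{10})\approx2.00659$. The
spectral radii of graphs have no limit point in $(2,\lambda^*)$.
\end{theorem}

\section{A converse of Hoffman's limit theorem}\label{sec:conv}

Put $\kappa=325000$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:conv}
Let $1\leq\mu\leq4$, let $t\geq2000$ be an integer, and let $S$ be a signed
graph with $\lm(S)\geq-\mu$. Then $S$ is the slim subgraph of a Hoffman signed
graph $\Ho$ such that $B=B(\Ho)$ has the following properties:
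\begin{enumerate}
\item\label{c1} $\lm(B_X)\geq-\mu-960|X|/t$ for every non-empty
$X\subseteq V(S)$;
\item\label{c2} each row of $B$ has fewer than $\kappa t$ nonzero off-diagonal
entries.
\end{enumerate}
If $\delta(S)\geq\kappa t$, then $\Ho$ is fat. If $S$ is unsigned, then so is
$\Ho$.
\end{theorem}

Throughout this section, we fix $\mu,t,S$ as above and put
$\ep=40/t\leq1/50$. Let $u_x$ $(x\in V(S))$ be vectors with Gram matrix
$A(S)+\mu I$, so that $\|u_x\|\leq2$. A \textbf{signed vertex} is a symbol $x$
or $-x$, and we put $u_{-x}=-u_x$. A non-empty set $Z$ of signed vertices is
\textbf{admissible} if it contains no pair $x,-x$. It is a \textbf{clique} if
moreover $(u_y,u_z)=1$ for all distinct $y,z\in Z$. The centroid
$c_Z=|Z|^{-1}\sum_{y\in Z}u_y$ of an admissible set satisfies
\begin{equation}\label{eq:cent}
\|c_Z\|^2\leq1+\frac{3}{|Z|}.
\end{equation}
Projections onto large cliques are a familiar tool in the study of equiangular
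lines \cite{BDKS}. Here the centroids of cliques will play the role of fat
vertices.

\begin{lemma}\label{lem:clique}
Let $Y$ be an admissible set with $|Y|\geq\kappa t$. Suppose that a vector $w$
with $\|w\|\leq2$ satisfies $(w,u_y)\geq0.9$ for all $y\in Y$. Then $Y$
contains a clique of size $t$.
\end{lemma}
\begin{proof}
If $Z$ is admissible, then the average of $\sum_{z\in Z}(u_y,u_z)$ over
$y\in Z$ is $|Z|\|c_Z\|^2$. Hence there is $y\in Z$ with
\begin{equation}\label{eq:avg}
|\{z\in Z\setminus\{y\}\mid(u_y,u_z)=1\}|\geq|Z|\|c_Z\|^2-4.
\end{equation}
We construct cliques $L_1\subset\dots\subset L_{24}\subset Y$ with $|L_j|=j$
such that the set $Y_j$ of elements of $Y\setminus L_j$ having inner product
$1$ with all of $L_j$ satisfies
\begin{equation}\label{eq:Yj}
|Y_j|\geq\frac{|Y|}{5\binom{j+2}{3}}-4j.
\end{equation}
Since $(w,c_Y)\geq0.9$, we have $\|c_Y\|^2>1/5$, so \eqref{eq:avg} gives $L_1$.
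Suppose $L_j$ has been found. Then $Y_j\neq\emptyset$ and
$(c_{L_j},c_{Y_j})=1$, so $\|c_{Y_j}\|^2\geq j/(j+3)$ by \eqref{eq:cent} and
the Cauchy--Schwarz inequality. Adding to $L_j$ the element given by
\eqref{eq:avg} for $Z=Y_j$, we obtain $|Y_{j+1}|\geq|Y_j|j/(j+3)-4$. This
implies \eqref{eq:Yj} for $j+1$.

Put $L=L_{24}$. As $5\binom{26}{3}=13000$, we have $|Y_{24}|\geq25t-96$.
Let $x\in Y_{24}$, and suppose that
$Z=\{y\in Y_{24}\mid(u_x,u_y)\leq0\}$ is non-empty. Since $(c_L,c_Z)=1$,
\[
1\leq(u_x,c_L-c_Z)^2\leq4\|c_L-c_Z\|^2\leq4\left(\frac{3}{24}+\frac{3}{|Z|}\right)
\]
by \eqref{eq:cent}. Thus $|Z|\leq24$. A greedy choice now gives a clique in
$Y_{24}$ of size at least $|Y_{24}|/25>t-4$. Its union with $L$ is a clique of
size greater than $t$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $K$ be a clique of size $t$, and let $w$ be a vector. If $(w,u_y)$ is
within $\eta$ of an integer for every $y\in K$, then $(w,c_K)$ is within
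$\eta+\frac2t(\sqrt3\,\|w\|+\eta\sqrt t)^2$ of an integer.
\end{lemma}
\begin{proof}
Put $b_y=(w,u_y)-(w,c_K)$ and $v=\sum_{y\in K}b_yu_y$. Since $\sum b_y=0$, we
have $\|v\|^2=(\mu-1)\|b\|^2$ and $(w,v)=\|b\|^2$. Hence
$\|b\|\leq\sqrt3\,\|w\|$. Let $n_y$ be an integer within $\eta$ of $(w,u_y)$,
and let $\bar n$ be the mean of the $n_y$. Subtracting the mean is an
orthogonal projection of $\R^K$, so
\[
\sum_{y\in K}(n_y-\bar n)^2\leq(\sqrt3\,\|w\|+\eta\sqrt t)^2.
\]
On the other hand, let $m=\lfloor\bar n\rfloor$. Averaging
$(n_y-m)(n_y-m-1)\geq0$ gives
\[
\frac1t\sum_{y\in K}(n_y-\bar n)^2\geq(\bar n-m)(m+1-\bar n)
\geq\frac12\operatorname{dist}(\bar n,\Z).
\]
The result follows since $|(w,c_K)-\bar n|\leq\eta$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $K$ and $K'$ be cliques of size $t$.
\begin{enumerate}
\item\label{r1}
For each signed vertex $x$, the number $(u_x,c_K)$ is within $24/t$ of an
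integer $\varphi_K(x)\in\{0,\pm1\}$, and $\varphi_K(x)=1$ for $x\in K$.
\item\label{r2}
If $\varphi_{K'}=\sigma\varphi_K$ with $\sigma=\pm1$, then
$|(c_K,c_{K'})-\sigma|\leq\ep$. If $\varphi_{K'}\neq\pm\varphi_K$, then
$|(c_K,c_{K'})|\leq\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{r1} If $x\in K$, then $(u_x,c_K)=1+(\mu-1)/t$, and the case $-x\in K$ is
similar. Otherwise $|(u_x,c_K)|\leq1$, and we apply Lemma~\ref{lem:round} with
$w=u_x$ and $\eta=0$.

\ref{r2} The first assertion follows by averaging \ref{r1} over $x\in K'$.
In general, apply Lemma~\ref{lem:round} with $w=c_{K'}$ and $\eta=24/t$.
As $t\geq2000$, we have $\sqrt3\,\|w\|+\eta\sqrt t<2.3$. So $(c_K,c_{K'})$ is
within $\ep$ of an integer $\sigma$, and $|\sigma|\leq1$ by \eqref{eq:cent}.
If $\sigma\neq0$, then $\|c_{K'}-\sigma c_K\|^2\leq6/t+2\ep=86/t$. For every
$x$, this gives
\[
|\varphi_{K'}(x)-\sigma\varphi_K(x)|\leq2\sqrt{86/t}+48/t<1,
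\]
and so $\varphi_{K'}=\sigma\varphi_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Choose cliques $K_f$ $(f\in F)$ of size $t$ such that, for every clique $K$ of
size $t$, we have $\varphi_K=\pm\varphi_{K_f}$ for exactly one $f$. Write
$c_f=c_{K_f}$. Let $\Ho$ have slim subgraph $S$, fat vertex set $F$, and
$C_{xf}=\varphi_{K_f}(x)$. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:approx}
|(u_x,c_f)-C_{xf}|\leq\ep,\qquad|(c_f,c_g)-\delta_{f,g}|\leq\ep.
\end{equation}
If $S$ is unsigned, then all elements of a clique have the same sign. Choosing
each $K_f$ with positive signs makes $\Ho$ unsigned.

Let $x\in V(S)$ have $k$ fat neighbors, and put $v_x=\sum_fC_{xf}c_f$. Then
\begin{equation}\label{eq:vx}
(u_x,v_x)\geq k(1-\ep),\qquad\|v_x\|^2\leq k(1+k\ep).
\end{equation}
Thus $k(1-\ep)^2\leq4(1+k\ep)$, and hence $k\leq4$.

\ref{c1} Let $z$ be a unit vector supported on $X$, and put $y=C^\top z$. Then
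$\|y\|_1\leq4\|z\|_1$ and $\|z\|_1^2\leq|X|$. By \eqref{eq:approx},
\begin{align*}
0&\leq\Bigl\|\sum_xz_xu_x-\sum_fy_fc_f\Bigr\|^2\\
&\leq z^\top A(S)z+\mu-\|y\|^2+2\ep\|z\|_1\|y\|_1+\ep\|y\|_1^2\\
&\leq z^\top Bz+\mu+24\ep|X|.
\end{align*}

\ref{c2} Fix $x$ and put $w=u_x-v_x$. By \eqref{eq:vx},
$\|w\|^2\leq\mu-k(1-2\ep-k\ep)\leq4$. For $y\in V(S)\setminus\{x\}$, we have
$|(w,u_y)-B_{xy}|\leq4\ep$ by \eqref{eq:approx}. Let $Y$ consist of the
vertices $y\neq x$ with $B_{xy}\neq0$, each taken with the sign of $B_{xy}$.
Then $(w,u_y)\geq0.9$ for all $y\in Y$. If $|Y|\geq\kappa t$, then
Lemma~\ref{lem:clique} gives a clique $K\subseteq Y$ of size $t$, and
$(w,c_K)\geq0.9$. Write $\varphi_K=\sigma\varphi_{K_g}$. By
Lemma~\ref{lem:two}, $(u_x,c_K)$ is within $\ep$ of $\sigma C_{xg}$, and
$(v_x,c_K)$ is within $4\ep$ of the same number. Thus
$|(w,c_K)|\leq5\ep\leq0.1$, a contradiction.

Finally, if $x$ has no fat neighbor, then $B$ and $A(S)$ agree in row $x$, so
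$x$ has degree less than $\kappa t$ by \ref{c2}.
\end{proof}

\section{Smallest eigenvalues just below $-2$}\label{sec:below}

The next lemma removes the signs from the problem. Its proof adapts the usual
reduction of the height of a root by a reflection.

\begin{lemma}\label{lem:descent}
Let $G$ be an indecomposable symmetric integer matrix of order $n$ with all
diagonal entries $2$. Suppose that $G$ has $n-1$ positive eigenvalues and one
negative eigenvalue $-\eta$, where $\eta<\lambda^*-2$. Then there is a
connected graph $\Gamma$ on $n$ vertices with $2<\rho(\Gamma)\leq2+\eta$.
\end{lemma}
\begin{proof}
The entries of $G$ have absolute value at most $2$. So only finitely many
matrices of order $n$ satisfy the hypotheses, and we may assume that $\eta$ is
least among them. After switching, $G$ has a unit eigenvector $z\geq0$ for
$-\eta$.

Suppose that $k=G_{ij}>0$ for some $i\neq j$ with $z_i\geq z_j$ and $z_i>0$.
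Put $U=I-k\be_j\be_i^\top$ and $G'=U^\top GU$. Then $G'$ is an integer matrix
with diagonal entries $2$ and with the same inertia as $G$. It is
indecomposable, because $G'_{ij}=-k$, and the only other changes occur at
pairs $\{i,l\}$ with $G_{jl}\neq0$. Let $-\eta'$ be its negative eigenvalue, so
that $\eta'\geq\eta$ by minimality. Put
\[
y=U^{-1}z=z+kz_i\be_j,\qquad y'=U^\top z=z-kz_j\be_i.
\]
Then $G'y=-\eta y'$ and $y^\top G'y=-\eta$. Also $\|y'\|\leq1$, since
$k\leq2$ and $0\leq z_j\leq z_i$. As $G'(G'+\eta'I)\succeq0$,
\[
0\leq y^\top G'(G'+\eta'I)y=\eta^2\|y'\|^2-\eta\eta'\leq\eta(\eta-\eta')\leq0.
\]
Hence $\eta'=\eta$ and $G'(G'+\eta I)y=0$. Since $G'$ is invertible,
$G'y=-\eta y$, that is, $y=y'$. Comparing the $j$th coordinates gives
$kz_i=0$, a contradiction.

Therefore $G_{ij}\leq0$ whenever $i\neq j$ and $z_i+z_j>0$. If $z_j=0$, then
the $j$th coordinate of $Gz=-\eta z$ shows that $G_{ij}=0$ whenever $z_i>0$.
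Since $G$ is indecomposable, all entries of $z$ must be positive. Thus $2I-G$
is the adjacency matrix of a connected multigraph with spectral radius
$2+\eta$. We have $n\geq3$, as otherwise $G\succeq0$. A double edge would
therefore force $2+\eta\geq\sqrt5>\lambda^*$, so this multigraph is a graph.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $S$ be a connected signed graph with $-\lambda^*<\lm(S)<-2$, and let $P$ be
a connected subgraph with $\lm(P)>-2$. Then there is a connected graph $\Gamma$
with more than $|V(P)|$ vertices and $2<\rho(\Gamma)\leq-\lm(S)$.
\end{proposition}
\begin{proof}
Add vertices to $P$ one at a time, keeping the subgraph connected, and let $S'$
be the first subgraph with $\lm(S')<-2$. By interlacing, $A(S')+2I$ has exactly
one negative eigenvalue and at least $|V(P)|$ positive ones. It induces a
nondegenerate form on the quotient $W$ of $\R^{V(S')}$ by its kernel. Let
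$r_x\in W$ be the image of $\be_x$.

Let $Q$ be a maximal connected set of vertices for which the vectors $r_x$
$(x\in Q)$ are linearly independent, and let $W_Q$ be their span. If
$W_Q\neq W$, then $S'$ has an edge $yz$ with $r_z\in W_Q$ and $r_y\notin W_Q$.
Then $r_y$ is not orthogonal to $W_Q$, so $y$ has a neighbor in $Q$. This
contradicts the maximality of $Q$. Hence $W_Q=W$, and Lemma~\ref{lem:descent}
applies to $(A(S)+2I)_Q$.
\end{proof}

For unsigned graphs, part \ref{b1} below is due to Bussemaker and Neumaier
\cite{BN}. Part \ref{b2} is in substance a step in the computer-assisted proof
of Theorem~\ref{thm:JP}\ref{jp1} in \cite{JP}, and we do not claim it as new.

\begin{corollary}\label{cor:below}\leavevmode
\begin{enumerate}
\item\label{b1}
If a signed graph $S$ has $\lm(S)<-2$, then $\lm(S)\leq-\rho(E_{10})$.
\item\label{b2}
For each $a<\lambda^*$, only finitely many connected signed graphs have
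smallest eigenvalue in $[-a,-2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{b1} We may assume that $S$ is connected and $\lm(S)>-\lambda^*$. Apply
Proposition~\ref{prop:descent} with $P$ a single vertex, and then
Theorem~\ref{thm:rad}.

\ref{b2} Suppose there are infinitely many. They have unbounded diameter or
unbounded maximum degree. In the first case they contain arbitrarily long
paths. In the second case, by Lemma~\ref{lem:clique} with $w=u_x$ for a vertex
$x$ of large degree, they contain arbitrarily large subgraphs switching
equivalent to complete graphs. All these subgraphs have $\lm>-2$. By
Proposition~\ref{prop:descent}, there are arbitrarily large connected graphs
$\Gamma$ with $2<\rho(\Gamma)\leq a$.

These graphs have maximum degree at most $4$, and each contains one of the
finitely many minimal graphs of Theorem~\ref{thm:rad}. So there are a minimal
graph $F$ and a vertex $v$ of $F$ with the following property: for every
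$\ell$, the graph $F_\ell$ obtained by attaching a path of length $\ell$ at $v$
is a subgraph, not necessarily induced, of some $\Gamma$. The sequence
$\rho(F_\ell)$ is strictly increasing and lies in $(2,a]$. This contradicts the
last assertion of Theorem~\ref{thm:rad}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first pass from special matrices to signed graphs. Some care is needed,
since a special matrix may have off-diagonal entries $\pm2$ even when its
smallest eigenvalue lies in $(\beta,-3)$.

\begin{lemma}\label{lem:twin}
Let $B$ be an indecomposable special matrix of order at least $2$, and put
$M=B+I$. Suppose that $\lm(M_X)>-\lambda^*$ whenever $|X|\leq3$. Then the
diagonal entries of $M$ lie in $\{0,-1\}$, and $M$ has an indecomposable
principal submatrix $M^\circ$ such that:
\begin{enumerate}
\item the off-diagonal entries of $M^\circ$ lie in $\{0,\pm1\}$;
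\item the order of $M$ is at most twice that of $M^\circ$;
\item $\lm(M^\circ)<-2$ if and only if $\lm(M)<-2$;
\item $M^\circ=M$ if $\lm(M_X)>-2$ whenever $|X|=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\neq y$ and $M_{xy}\neq0$. The smallest eigenvalue of $M_{\{x,y\}}$ is at
most $-1-\sqrt2$ if $M_{xx}\leq-2$, at most $-3$ if $|M_{xy}|\geq3$, and at
most $(-1-\sqrt{17})/2$ if $|M_{xy}|=2$ and $M_{xx}=-1$. Hence the diagonal
entries lie in $\{0,-1\}$, we have $|M_{xy}|\leq2$, and equality forces
$M_{xx}=M_{yy}=0$. In the case of equality, call $x$ and $y$ twins.

Put $G=M+2I$, and let $M_{xy}=2\sigma$ with $\sigma=\pm1$. Suppose that
$b=G_{zx}-\sigma G_{zy}\neq0$ for some $z\neq x,y$. On the orthonormal vectors
$(\be_x-\sigma\be_y)/\sqrt2$ and $\be_z$, the form $G$ has matrix
\[
\begin{bmatrix}0&b/\sqrt2\\b/\sqrt2&G_{zz}\end{bmatrix}.
\]
Its smallest eigenvalue is at most $1-\sqrt{3/2}<2-\lambda^*$, a contradiction.
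So the columns of $G$ indexed by twins agree up to sign.

Write $B=A_s-CC^\top$. Twins $x,y$ have one fat neighbor each. Since
$|M_{xy}|=2$, this is the same vertex $f$ for both, and
$M_{xy}=-2C_{xf}C_{yf}$. If $x$ had two twins $y,z$, then $y$ and $z$ would be
twins, and $M_{\{x,y,z\}}$ would have eigenvalue $-4$. Thus the twins form
disjoint pairs. Let $M^\circ$ be obtained by deleting one index from each pair.
Then $M^\circ$ is indecomposable, and $G=R^\top(M^\circ+2I)R$, where each
column of $R$ is of the form $\pm\be_i$. All the assertions follow.
\end{proof}

In the situation of Lemma~\ref{lem:twin}, take the signed graph given by the
off-diagonal part of $M^\circ$, and join each vertex $x$ with
$M^\circ_{xx}=-1$ to its own complete graph on $t$ vertices. Call the resulting
connected signed graph $S_t$. By Hoffman's limit theorem,
\begin{equation}\label{eq:St}
\lm(S_t)\geq\lm(M^\circ),\qquad\lim_{t\to\infty}\lm(S_t)=\lm(M^\circ).
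\end{equation}

\begin{proposition}\label{prop:finite}
Let $\lambda\in(\beta,-1]$.
\begin{enumerate}
\item\label{f1}
The set $\Theta$ does not meet $(-1-\rho(E_{10}),-3)$. Only finitely many
indecomposable special matrices have smallest eigenvalue in $[\lambda,-3)$.
\item\label{f2}
There is an integer $N(\lambda)\geq3$ such that every special matrix $B$ with
$\lm(B)<\lambda$ satisfies $\lm(B_X)<\lambda$ for some $X$ with
$|X|\leq N(\lambda)$. One may take $N(-3)=10$.
\item\label{f3}
The maximum $\lambda^-=\max\{\xi\in\Theta\mid\xi<\lambda\}$ exists and is
greater than $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $a=-1-\lambda<\lambda^*$, and write $M=B+I$ for a special matrix $B$.

\ref{f1} Let $M$ be indecomposable with $-\lambda^*<\lm(M)<-2$. Its order is at
least $2$. By Lemma~\ref{lem:twin} and \eqref{eq:St}, we have
$\lm(M)\leq\lm(S_t)<-2$ for large $t$. Corollary~\ref{cor:below}\ref{b1} now
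gives the first assertion. If $\lm(M)\geq-a$, then
Corollary~\ref{cor:below}\ref{b2} bounds the order of $S_t$, and hence that of
$M$. The entries of $M$ are bounded as well.

\ref{f2} Let $\lm(M)<-a$, and suppose that every proper principal submatrix has
smallest eigenvalue at least $-a$. Then $M$ is indecomposable, and we have to
bound its order. We may assume that the order is at least $4$, so that
Lemma~\ref{lem:twin} applies.

Suppose $a<2$. Then $M^\circ=M$. By \eqref{eq:St} and
Theorem~\ref{thm:JP}\ref{jp1}, some $S_t$ has a subgraph $F$ on at most $n(a)$
vertices with $\lm(F)<-a$. Let $X$ be the set of indices of $M$ which lie in
$F$, or whose attached complete graph meets $F$. Then $F$ is a subgraph of the
signed graph built from $M_X$ in the same way, so $\lm(M_X)\leq\lm(F)<-a$.
Thus $X$ contains every index, and $|X|\leq n(a)$.

If $a=2$, then the order is at most $10$ by Theorem~\ref{thm:KYY}.

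Suppose $a>2$. By Theorem~\ref{thm:KYY}, there is $X$ with $|X|\leq10$ such
that $M_X$ is indecomposable and $\lm(M_X)<-2$. If $M\neq M_X$, delete an index
at maximum distance from $X$ in the support graph. What remains is
indecomposable and has smallest eigenvalue in $[-a,-2)$. Its order is bounded
by \ref{f1}.

\ref{f3} The set $\Theta\cap(\beta,\lambda)$ contains $\lm(E_n)-1$ for large
$n$. By \ref{f2}, each element of this set is at most some element of the same
set which comes from a special matrix $B$ of order at most $N(\lambda)$. There
are only finitely many such $B$, since $B+4I$ is a positive definite integer
matrix with diagonal entries at most $3$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\lambda\in(\beta,-1]$ and $N=N(\lambda)$. Every signed graph $S$ with
$\lm(S)\geq\lambda$ and $\delta(S)\geq4\cdot10^8N/(\lambda-\lambda^-)$ is the
slim subgraph of a fat Hoffman signed graph $\Ho$ with $\lm(\Ho)\geq\lambda$.
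If $\lambda>-3$, then $\Ho$ can be chosen so that the blocks of $B(\Ho)$ belong
to a finite set depending only on $\lambda$.
\end{proposition}
\begin{proof}
Put $g=\lambda-\lambda^-$ and $t=\lfloor960N/g\rfloor+1$. Since
$-2,-3\in\Theta$ and $\lambda^->\beta$, we have $g\leq1$. Hence $t\geq2000$ and
$\kappa t\leq961\kappa N/g\leq\delta(S)$. Theorem~\ref{thm:conv} with
$\mu=-\lambda$ gives a fat Hoffman signed graph $\Ho$ with slim subgraph $S$.
Put $B=B(\Ho)$. For $|X|\leq N$,
\[
\lm(B_X)\geq\lambda-\frac{960N}{t}>\lambda^-.
\]
As $\lm(B_X)\in\Theta$, this forces $\lm(B_X)\geq\lambda$. Therefore
$\lm(B)\geq\lambda$ by Proposition~\ref{prop:finite}\ref{f2}.

Let $\lambda>-3$. An induced path on $\ell$ vertices in the support graph of
$B$ gives a principal submatrix with smallest eigenvalue at most
$-1-2\cos(\pi/(\ell+1))$. So $\ell$ is bounded in terms of $\lambda$. The
degrees in the support graph are less than $\kappa t$ by
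Theorem~\ref{thm:conv}\ref{c2}. Hence the blocks have bounded order, and their
entries are bounded since $B+3I\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{m1} Let $\mathcal L$ be the set of limits in question. It is a closed
subset of $(-\infty,-1]$. If $\Ho$ is fat, then a component of $G(\Ho,t)$
attaining the smallest eigenvalue has minimum degree at least $t$. So
$\Theta\subseteq\mathcal L$ by Hoffman's limit theorem. By
Theorem~\ref{thm:JP}\ref{jp2}, the closure of $\Theta$ contains
$(-\infty,\beta]$, and hence so does $\mathcal L$.

Conversely, let $\lm(S_n)\to\theta>\beta$ and $\delta(S_n)\to\infty$. Choose
$\lambda<\theta$ so close to $\theta$ that
$\Theta\cap[\lambda,\theta)=\emptyset$, which is possible by
Proposition~\ref{prop:finite}\ref{f3}. We may assume $\lambda>\beta$, and also
$\lambda>-3$ if $\theta>-3$. For large $n$, Proposition~\ref{prop:lift} gives a
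fat $\Ho_n$ with $\lambda\leq\lm(\Ho_n)\leq\lm(S_n)$. By the choice of
$\lambda$, we have $\lm(\Ho_n)\geq\theta$, so $\lm(\Ho_n)\to\theta$. This
sequence takes only finitely many values, by Proposition~\ref{prop:lift} if
$\theta>-3$, and by Proposition~\ref{prop:finite}\ref{f1} if $\theta<-3$. In
both cases $\theta\in\Theta$. Finally, $-3\in\Theta$.

\ref{m2} The maximum $\theta^-$ exists and exceeds $\beta$ by
Proposition~\ref{prop:finite}\ref{f3}. Let $\lambda\in(\beta,-1]$. By \ref{m1},
the set $\Theta\cap[\lambda,-1]=\mathcal L\cap[\lambda,-1]$ is closed, so it
has a least element $\theta$. This is the unique $\theta\in\Theta$ with
$\lambda\in(\theta^-,\theta]$, and $\lambda^-=\theta^-$. An element of $\Theta$
is less than $\lambda$ if and only if it is less than $\theta$. So we may take
$N(\lambda)=N(\theta)$, and Proposition~\ref{prop:lift} gives the assertion
with $N_\theta=N(\theta)$.

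\ref{m4} The last column follows from Proposition~\ref{prop:finite}, since
$\lm(E_{10})-1\in\Theta$. For the other columns, let $M$ be a block of $B+I$,
where $B$ is special. If $M\neq0$, then $M$ has a principal submatrix of order
at most $2$ with smallest eigenvalue at most $-1$. This gives the first column.

Let $\lm(M)<-1$. If $M$ has a nonzero diagonal entry or an entry of absolute
value at least $2$, then it has a principal submatrix of order at most $2$ with
smallest eigenvalue at most $-(1+\sqrt5)/2$. Otherwise $M=A(S)$ for a connected
signed graph $S$. A triangle whose signs have product $-1$ has eigenvalue $-2$.
If $S$ has no such triangle, then its underlying graph is not complete, so $S$
contains a path on three vertices, with eigenvalue $-\sqrt2$. This gives the
second column.

Suppose moreover that $\lm(M)<-\sqrt2$. Only the last of the above cases needs
attention. The path on three vertices extends to a connected non-complete
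subgraph $F$ on four vertices. We can choose $F$ not to be a $4$-cycle with
sign product $-1$. Indeed, such a cycle has smallest eigenvalue $-\sqrt2$, so
one of its vertices $x$ has a neighbor outside it, and we may take $x$ with
this neighbor and its two neighbors on the cycle. Now $F$ is switching
equivalent to a $4$-cycle, $K_{1,3}$, a path, $K_{1,1,2}$, or a triangle with a
pendant edge. Their smallest eigenvalues are
\[
-2,\quad-\sqrt3,\quad-\frac{1+\sqrt5}{2},\quad\frac{1-\sqrt{17}}{2},\quad\alpha+1,
\]
of which the last is the largest. This gives the third column.

\ref{m3} Choose an indecomposable special matrix $B$ with $\lm(B)=\theta^-$ and
off-diagonal entries in $\{0,\pm1\}$. For $\theta=-3$, we take $A(E_{10})-I$.
For $\theta>-3$, long paths show that $\theta^->-3$, and then the condition on
the entries is automatic. Realize $B$ as $B(\Ho)$ by giving each slim vertex
its own fat neighbors, so that $CC^\top\succeq I$. For
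$\lambda\in(\theta^-,\theta)$ close to $\theta^-$, put
\[
t=\left\lfloor(-\lambda-1)\left(\frac{1}{\lambda-\theta^-}-1\right)\right\rfloor.
\]
Then $\lm(G(\Ho,t))\geq\lambda$ by \eqref{eq:schur}. As
$\lambda\downarrow\theta^-$, we have $t\to\infty$, so eventually
$\lm(G(\Ho,t))<\theta$. Hence $f(\lambda)>\delta(G(\Ho,t))\geq t$. The
assertion follows since $-\theta^--1\geq1$.
\end{proof}

The proofs of \ref{m1} and \ref{m2} remain valid if all graphs and Hoffman
graphs are required to be unsigned. Indeed, Theorem~\ref{thm:conv} preserves
this class, and the examples used there are unsigned.

We also obtain a signed analogue of the structural results of Hoffman and of
Woo and Neumaier on the whole interval $(-3,-1]$. For the terminology, see
\cite[Section~5]{GMST}.

\begin{corollary}
For each $\lambda\in(-3,-1]$, there is a finite family $\mathfrak H$ of
switching classes of fat Hoffman signed graphs with smallest eigenvalue at
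least $\lambda$, such that every signed graph satisfying \eqref{eq:main} is the
slim subgraph of an $\mathfrak H$-line signed graph.
\end{corollary}
\begin{proof}
Take $\Ho$ as in Proposition~\ref{prop:lift}. The index sets of the blocks of
$B(\Ho)$, each together with its fat neighbors, form a decomposition of $\Ho$.
The summands have boundedly many slim vertices, and each slim vertex has at
most two fat neighbors.
\end{proof}

\section{The best degree bound for the first gap}\label{sec:exact}

For a positive integer $k$, let $\mu_k$ be the positive zero of
$x^2+(k-1)x-2k$. Then $\mu_k$ increases to $2$. The complete graph $K_{k+2}$
with one edge removed has quotient matrix
$\left[\begin{smallmatrix}0&k\\2&k-1\end{smallmatrix}\right]$ and smallest
eigenvalue $-\mu_k$.

\begin{lemma}\label{lem:example}
For each $k\geq1$, there is a connected signed graph with minimum degree $k+1$
and smallest eigenvalue $-\mu_k$.
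\end{lemma}
\begin{proof}
Take two non-adjacent vertices $x,y$ and two disjoint copies $P,Q$ of $K_k$.
Join $x$ to $P\cup Q$ and $y$ to $P$ by positive edges, and $y$ to $Q$ by
negative edges. The minimum degree is $k+1$. The vectors $\be_x+\be_y$ and
$\sum_{p\in P}\be_p$ span an invariant subspace with the above quotient matrix,
and so do $\be_x-\be_y$ and $\sum_{q\in Q}\be_q$. All the remaining eigenvalues
are $-1$.
\end{proof}

The proof of the next proposition uses the reduction to line graphs of trees
from \cite{GKMST} and \cite[Section~2]{GMST}.

\begin{proposition}\label{prop:exact}
Let $S$ be a connected signed graph with $\delta(S)=k+1\geq7$. If $S$ is not
switching equivalent to a complete graph, then $\lm(S)\leq-\mu_k$.
\end{proposition}
\begin{proof}
We may assume $\lm(S)>-2$. Then every triangle has sign product $+1$. So the
underlying graph is not complete, and $S$ has at least $9$ vertices. The matrix
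$A(S)+2I$ is the Gram matrix of a basis of an irreducible root lattice of rank
at least $9$, which must be of type $A$ or $D$. Thus the vertices of $S$ are
represented by linearly independent vectors $\pm\be_i\pm\be_j$. Regard these as
the edges of a connected multigraph on the coordinates that occur. By linear
independence, a spanning tree $T$ omits at most one edge. After changing the
signs of coordinates and of vectors, each edge $ij$ of $T$ is represented by
$\be_i+\be_j$. Hence, up to switching, $S$ contains the line graph of $T$, and
this line graph has minimum degree at least $k$.

Suppose $T$ is a star. Since $S$ is not complete, there is an omitted edge. Its
degree in $S$ exceeds $2$, so it does not join two leaves. Therefore it is
parallel to an edge of $T$, and the two vectors are orthogonal. Then $S$ is
switching equivalent to $K_{j+2}$ with one edge removed, where $j=k+1$. Hence
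$\lm(S)=-\mu_j<-\mu_k$.

Suppose $T$ is not a star. Then $T$ has two distinct vertices $p,q$ which are
adjacent to leaves, and both have degree at least $k+1$. Let the path from $p$
to $q$ have $\ell\geq1$ edges, and give them the weights $\pm1$ alternately.
Put $a=\mu_k/(2k)$. At each of $p$ and $q$, choose $k$ further edges, and give
them $-a$ times the weight of the adjacent edge of the path. Give all other
edges weight $0$. The Rayleigh quotient of this vector for $A(S)+2I$ is
\[
\frac{2(1-ka)^2+2ka^2}{\ell+2ka^2}\leq\frac{2(1-ka)^2+2ka^2}{1+2ka^2}=2-\mu_k,
\]
where the equality follows from $k(2-\mu_k)=\mu_k(\mu_k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function $D(\lambda)=\lambda+2/(\lambda+2)$ is strictly decreasing on
$(-2,-1]$, and $D(-\mu_k)=k+1$. Since $-\mu_5=2-\sqrt{14}$, we have
$d=\lfloor D(\lambda)\rfloor\geq6$. Moreover,
$-\mu_d<\lambda\leq-\mu_{d-1}$. By Proposition~\ref{prop:exact}, a connected
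signed graph with $\lm\geq\lambda$ and minimum degree at least $d+1$ is
switching equivalent to a complete graph. Lemma~\ref{lem:example} with $k=d-1$
shows that minimum degree $d$ does not suffice.
\end{proof}

\end{document}
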